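\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NS}{\operatorname{NS}}

\title{Topologically bounded Chern numbers of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 57R20, 57R77; secondary 14F45, 32Q55}
\keywords{Chern numbers, complex cobordism, Hirzebruch problem, finite ambiguity}

\begin{document}

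\begin{abstract}
In every even complex dimension we show that a rational linear combination of Chern numbers takes finitely many
values on the projective structures of each smooth manifold if and only if it lies in the span of the $\chi_p$ and
the Pontryagin numbers. This answers a question of Kotschick in these dimensions. Beyond surfaces, the answer was
known only for fourfolds. In odd dimension $n$ we confine the combinations with this property to an explicit
space of dimension $n$, whereas the previous upper bound grew faster than any polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Statement of results}

Hirzebruch's problem~\cite[Problem~31]{Hir} on the topological invariance of Chern numbers was solved by
Kotschick~\cite{Kot12}: on smooth complex projective varieties, the only rational linear combinations of Chern numbers
that are invariant under oriented diffeomorphisms are those of the Euler and Pontryagin numbers. Any other combination
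therefore takes at least two values on some oriented manifold. Kotschick also asked when the number of values must be
finite~\cite{Kot08,Kot12}. This paper answers that question in all even dimensions.

Call a rational linear combination of Chern numbers \emph{topologically bounded} if, for every closed smooth manifold,
it takes only finitely many values on the smooth complex projective varieties diffeomorphic to that manifold. There are
two known sources of such combinations. Pontryagin numbers are determined up to sign by the smooth manifold. The numbers
$\chi_p=\chi(\Omega^p)$, which Riemann--Roch expresses through Chern numbers, are bounded by the sum of the Betti numbers.
Our main result says that in even dimensions there is no third source. We write $\pi(m)$ for the number of partitions of $m$.

\begin{thm}\label{t:even}
In even complex dimension $n$, a rational linear combination of Chern numbers is topologically bounded if and only if it is
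a linear combination of the $\chi_p$ and the Pontryagin numbers. These combinations form a space of dimension
$\pi(n/2)+n/2$. Every other combination is unbounded on the projective structures of a single simply connected
smooth manifold.
\end{thm}

The first new instance is the unboundedness of $(c_1^3-3c_1c_2+3c_3)^2$ on sixfolds. The theorem stays true with
homeomorphisms in place of diffeomorphisms, by Novikov's theorem on rational Pontryagin classes~\cite{Nov65}. It also stays
true with compact K\"ahler manifolds in place of projective varieties.

In odd dimensions there are no Pontryagin numbers. Let $s_j(X)$ be the sum of the $j$th powers of the Chern roots of $X$,
let $\mathbf L(X)$ be the total Hirzebruch class, and put
$$
\tau_j(X)=\int_X s_j(X)\,\mathbf L(X)\ .
$$

\begin{thm}\label{t:odd}
In odd complex dimension $n$, every topologically bounded combination of Chern numbers lies in the span of the $\chi_p$ and
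$\tau_3,\tau_5,\ldots,\tau_n$. Every combination outside this span is unbounded on the projective structures of a single
simply connected smooth manifold. In particular, the space of topologically bounded combinations has dimension at least
$(n+1)/2$ and at most $n$.
\end{thm}

This falls short of a full answer: we do not decide whether any non-zero combination of $\tau_3,\ldots,\tau_n$ is topologically
bounded. For $n=3$ that is the open problem of bounding $c_1^3$ on threefolds. Theorem~\ref{t:odd} is new for $n\geq 7$.

If non-K\"ahler structures are admitted, then in even dimensions the list in Kotschick's theorem is characterized by
finiteness alone.

\begin{cor}\label{c:complex}
In even complex dimension, a rational linear combination of Chern numbers takes finitely many values on the complex structures
of each closed smooth manifold if and only if it is a linear combination of the Euler and Pontryagin numbers.
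\end{cor}

\subsection*{History and outline}

Kotschick~\cite{Kot12} showed that the combinations of the $\chi_p$ are the only ones that can be bounded in terms of
Betti numbers. The diffeomorphism type varies in his unbounded families. The first unbounded families on a fixed manifold
are due to Schreieder and Tasin~\cite{ST}, whose work is the closest to ours. They decided which individual Chern
numbers are topologically bounded in dimensions $n\geq4$, and they proved Theorem~\ref{t:even} for $n=4$. For $n\geq4$ they
showed that the space of topologically bounded combinations has dimension at most
$$
\pi(n)-\pi(n-1)+\lfloor (n+1)/2\rfloor\ .
$$
They left its determination open for all $n\geq 3$ other than $4$, as well as the corresponding question for complex
manifolds. Partial boundedness results for threefolds are in~\cite{CT,ST19,CC}; see also~\cite{BCT}.

The examples of~\cite{ST} are projective bundles over the product of a Dolgachev surface and a curve. The first Chern class
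of the surface is unbounded, and pairing it with a fixed line bundle produces unbounded Chern numbers. We keep this
last step, and we use the cobordism method of~\cite{Kot12,ST}. What is needed in addition is a substitute for the surface in which
$s_j$, for an arbitrary odd $j$, plays the role of $c_1=s_1$.

We construct such a variety $B$, of dimension $j+1$, as a family of hypersurfaces over a surface $S$. Along several disjoint
curves in $S$ the fibres undergo degenerations of the kind introduced by Mori~\cite[Example~4.3]{Mori}, with a different degree
for each curve. These curves contribute to the classes $s_m(B)$ with independent coefficients, but the cohomology ring of $B$
does not detect them. Along one further, very negative curve the fibres become cones. This makes all the relevant classes on $S$
span a negative definite subspace. As a result, $H^*(B;\Q)$ has an automorphism of infinite order that fixes the Pontryagin
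classes and moves $s_j(B)$. Sullivan's finiteness theorem~\cite{Sul} then yields diffeomorphic projective bundles.

Section~\ref{s:cob} reduces Theorems~\ref{t:even} and~\ref{t:odd} to a statement in cobordism. Sections~\ref{s:surf}
and~\ref{s:fib} construct $S$ and $B$, and Section~\ref{s:proofs} completes the proofs. Cohomology has rational coefficients
unless we say otherwise, and a line bundle or divisor is denoted by the same letter as its cohomology class.

\section{Complex cobordism}\label{s:cob}

Let $\Omega=\bigoplus_n\Omega_n$ be the rational complex cobordism ring, graded by complex dimension. It is generated by the
projective spaces, and the linear combinations of Chern numbers in dimension $n$ form the dual space of
$\Omega_n$~\cite{Mil,Nov62}. The monomials in the $s_m$ give a basis of this dual space. Those involving only even $m$ span
the Pontryagin numbers. Introduce variables $\beta_m$ of degree $m$, and set
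$$
\Phi(X)=\exp\Big(\sum_{m\geq1}\beta_m\,s_m(X)\Big)\ .
$$
Then $[X]\mapsto\int_X\Phi(X)$ is an isomorphism of graded rings, by which we identify $\Omega$ with
$\Q[\beta_1,\beta_2,\ldots]$. The coefficient of $\beta_n$ in an element of $\Omega_n$ is its $s_n$-number. So elements of degrees
$1,2,3,\ldots$ are polynomial generators as soon as these numbers are non-zero.

\begin{defn}
Let $\J_n\subset\Omega_n$ be the common kernel of the Pontryagin numbers, and $\I_n\subset\Omega_n$ that of the $\chi_p$.
Call a linear form on $\Omega_n$ \emph{finite} if it takes finitely many values on each diffeomorphism class of simply connected
smooth projective $n$-folds. Let $\U_n\subset\Omega_n$ be the common kernel of the finite linear forms.
\end{defn}

The finite forms are a vector space, so they are exactly the forms vanishing on $\U_n$. The direct sums $\J$, $\I$ and $\U$
are ideals. Indeed, $\J$ is generated by the elements of odd degree, and the genus $\chi_y=\sum\chi_py^p$ is multiplicative.
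Finally, if $\varphi$ is finite, then so is $X\mapsto\varphi(X\times\PP^m)$. Since topologically bounded forms are finite, we have
$\U\subset\J\cap\I$. We shall prove:

\begin{thm}\label{t:ideal}
The ideal $\U$ contains the product ideal $\J\cdot\I$.
\end{thm}

To draw the consequences we use generators coming from projective bundles, as in~\cite{Kot12,ST}. Throughout,
$\PP(\cdot)$ denotes the bundle of lines.

\begin{lem}\label{l:bundle}
For each $l\geq1$ there is a series $\Psi_l(t)=\sum_i\psi_{l,i}t^i$ with $\psi_{l,i}\in\Omega_{l+i}$ such that
$$
[\PP(\OO^{\oplus l}\oplus\LL)]=\int_T\Phi(T)\,\Psi_l(\LL)
$$
for every line bundle $\LL$ on a projective manifold $T$. The element $\alpha_{l+2}=\psi_{l,2}+\beta_1\psi_{l,1}$ lies in $\I$
and has non-zero $s_{l+2}$-number.
\end{lem}

\begin{proof}
Put $X=\PP(\OO^{\oplus l}\oplus\LL)$, $\xi=c_1(\OO(1))$ and $t=c_1(\LL)$. The projective bundle formula and the relative Euler
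sequence give
\begin{equation}\label{eq:bundle}
H^*(X;\Z)=H^*(T;\Z)[\xi]\big/\big(\xi^l(\xi+t)\big)\ ,\qquad s_m(X)=s_m(T)+l\xi^m+(\xi+t)^m\ .
\end{equation}
Integration over the fibre sends $\xi^{l+i}$ to $(-t)^i$ and kills lower powers of $\xi$. Applying it to $\Phi(X)$ defines $\Psi_l$.

Let $T$ be an abelian variety of dimension $i\geq1$ and let $\LL$ be ample. Then $[X]=\psi_{l,i}\int_Tt^i$ and
$\chi_y(X)=\chi_y(T)\chi_y(\PP^l)=0$. Hence $\psi_{l,i}\in\I$. For $i=2$ we find
$$
\int_Xs_{l+2}(X)=\Big((l+1)-(l+2)+\binom{l+2}{2}\Big)\int_Tt^2=\frac{l(l+3)}{2}\int_Tt^2\neq0\ .
$$
The decomposable term $\beta_1\psi_{l,1}$ does not affect the $s_{l+2}$-number.
\end{proof}

With $\alpha_1=[\PP^1]$ and $\alpha_2=[\PP^2]$ we get $\Omega=\Q[\alpha_1,\alpha_2,\ldots]$. The polynomials
$$
\chi_y(\alpha_1^{n-2i}\alpha_2^i)=(1-y)^{n-2i}(1-y+y^2)^i\ ,\qquad 0\leq i\leq n/2\ ,
$$
are linearly independent, because they vanish to different orders at $y=1$. Therefore
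$$
\I=(\alpha_3,\alpha_4,\alpha_5,\ldots)\ ,\qquad \J=(\alpha_1,\alpha_3,\alpha_5,\ldots)=(\beta_1,\beta_3,\beta_5,\ldots)\ .
$$

\begin{proof}[Deduction of Theorems~\ref{t:even} and~\ref{t:odd} from Theorem~\ref{t:ideal}]
The ideals $\J\cdot\I$ and $\J\cap\I$ are spanned by monomials in the $\alpha_k$. A monomial lies in $\J\cap\I$ if it has a factor of
odd index and a factor of index at least $3$. It lies in $\J\cdot\I$ if it is divisible by a product of two such factors. Thus the
monomials in $\J\cap\I$ that are not in $\J\cdot\I$ are
\begin{equation}\label{eq:rest}
\alpha_k\,\alpha_2^i\qquad\text{with $k\geq3$ odd and $i\geq0$}\ .
\end{equation}
All of these have odd degree. For even $n$ it follows that $\U_n=\J_n\cap\I_n$. The annihilator of this space is the span of the
$\chi_p$ and the Pontryagin numbers. Its dimension is the number of monomials of degree $n$ outside $\J\cap\I$. There are
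$\pi(n/2)$ outside $\J$ and $n/2+1$ outside $\I$, and only $\alpha_2^{n/2}$ is outside both. A form that is not finite is unbounded on
some diffeomorphism class, since its values have bounded denominators. This proves Theorem~\ref{t:even}.

Now let $n$ be odd, so that $\J_n=\Omega_n$. If $\sigma$ denotes the signature, then
$$
\tau_j(X\times X')=\tau_j(X)\sigma(X')+\sigma(X)\tau_j(X')\ .
$$
As $\sigma$ vanishes on both $\J$ and $\I$, each $\tau_j$ vanishes on $\J\cdot\I$. For odd $j,k\geq3$ we have
$\tau_j(\alpha_k\alpha_2^i)=\tau_j(\alpha_k)$, which is zero for $j>k$ and non-zero for $j=k$. So $\tau_3,\ldots,\tau_n$ pair
non-degenerately with the $(n-1)/2$ monomials~\eqref{eq:rest} of degree $n$. Together with the $\chi_p$, whose span has dimension
$(n+1)/2$, they therefore span the annihilator of $(\J\cdot\I)_n$. This proves Theorem~\ref{t:odd}.
\end{proof}

\section{Algebraic surfaces with negative curves}\label{s:surf}

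Curves in this section may be disconnected. We need the covering construction of Bloch and Gieseker~\cite{BG}, with control
of the fundamental group.

\begin{lem}\label{l:cover}
Let $S_0$ be a simply connected smooth projective surface, $C\subset S_0$ a smooth curve, and $A_1,\ldots,A_r$ ample $\Q$-divisors.
There is a finite surjective morphism $p\colon S\to S_0$ from a simply connected smooth projective surface such that $p^*C$ is
smooth and each $p^*A_i$ is the class of an ample, globally generated line bundle.
\end{lem}

\begin{proof}
Ampleness and global generation survive finite pullbacks, so by induction it suffices to treat one divisor $A$. Choose $e$ such
that $eA$ is integral and very ample. Three general sections define smooth irreducible curves $D_0,D_1,D_2$ with
$C+D_0+D_1+D_2$ a normal crossing divisor. They also define a finite morphism $S_0\to\PP^2$. Let $S'$ be a connected component of its
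fibre product with the map $\PP^2\to\PP^2$ that raises the coordinates to the $e$th power.

Locally, $S'$ is obtained by extracting $e$th roots of the equations of those $D_i$ that pass through the given point. Hence
$S'$ and the pullback of $C$ are smooth. The pullback of $\OO(1)$ from the new copy of $\PP^2$ is globally generated, and its class is the
pullback of $A$.

Put $D=D_0+D_1+D_2$. By Nori's theorem~\cite[Proposition~3.27]{Nori}, on a simply connected projective surface the complement of
a normal crossing divisor whose components are smooth and of positive self-intersection has abelian fundamental group. So
$G=\pi_1(S_0\setminus D)$ is abelian and generated by three meridians. The covering $S'\to S_0$ is unramified outside $D$ and has
ramification index $e$ over each $D_i$. Therefore $\pi_1(S')$ is a subquotient of the finite group $G/eG$. We take $S$ to be the
universal covering of $S'$.
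\end{proof}

From now until Proposition~\ref{p:B} we fix an even integer $d\geq2$, and we set
$$
a_i=2^i\quad(1\leq i\leq d)\ ,\qquad c=2^{d+1}\ .
$$

\begin{prop}\label{p:surface}
There exist a simply connected smooth projective surface $S$ of Picard number at least $d+5$, pairwise disjoint smooth curves
$\Gamma_1,\ldots,\Gamma_d,\Sigma\subset S$, and line bundles $M$ and $N$ on $S$ with the following properties:
\begin{enumerate}
\item $N^c\cong\OO(\Sigma)$;
\item $M$ and all the $M^{a_i}(\Gamma_i)$ are ample and globally generated;
\item the classes $\Gamma_1,\ldots,\Gamma_d$ and
$$
\mu=M+\frac1{d+1}\Big(N+\sum_{i=1}^d\frac{\Gamma_i}{a_i}\Big)
$$
span a negative definite subspace of $H^2(S)$ of dimension $d+1$.
\end{enumerate}
\end{prop}

\begin{proof}
We first satisfy the numerical conditions with $\Q$-divisors. Blow up $\PP^2$ in $d$ points, and let the $\Gamma_i$ be the exceptional
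curves. Choose an ample divisor $M_1$ such that all the $M_1+\Gamma_i$ are ample, and a line $\ell$ missing the $d$ points. Blow up
$m\geq4$ distinct points of $\ell$ to obtain $S_0$, with new exceptional curves $E_1,\ldots,E_m$. Let $\Sigma$ be the strict transform of
$\ell$, and put
$$
N=\Sigma/c\ ,\qquad M=M_1-\varepsilon\sum_jE_j\ .
$$
Here $\varepsilon>0$ is rational and so small, depending on $m$, that $M$ and the $a_iM+\Gamma_i$ are ample.

The $\Gamma_i$ are disjoint $(-1)$-curves, and $\Sigma^2=1-m$. The square of the component of $\mu$ orthogonal to the $\Gamma_i$ is
therefore at most
$$
M_1^2+\sum_i(M_1\cdot\Gamma_i)^2+\frac{2M_1\cdot\ell}{c(d+1)}+\frac{1-m}{c^2(d+1)^2}\ .
$$
This is negative for large $m$, which gives~(3).

Choose an ample divisor $A$ with $A+N$ ample. Apply Lemma~\ref{l:cover} to the curve $\Sigma\cup\bigcup\Gamma_i$ and the divisors
$M$, $a_iM+\Gamma_i$ and $A+N$, and replace everything by its pullback to $S$. Then $M$ and $N$ are classes of line bundles. Since $S$ is
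simply connected, a line bundle is determined by its rational class, so (1) and~(2) hold. Intersection numbers are multiplied by the degree of
the covering, so (3) persists. The Picard number is at least that of $S_0$, which is $1+d+m$.
\end{proof}

\section{Families of hypersurfaces over algebraic surfaces}\label{s:fib}

Let $S$ be as in Proposition~\ref{p:surface}. Let $u_0\in H^0(N^c)$ be an equation for $\Sigma$, and $u_i\in H^0(\OO(\Gamma_i))$ an
equation for $\Gamma_i$. Consider the $\PP^{d+1}$-bundle
$$
P=\PP\big(N^{-1}\oplus(M^{-1})^{\oplus(d+1)}\big)\longrightarrow S\ ,\qquad h=c_1(\OO_P(1))\ .
$$
Its fibre coordinates are a section $x$ of $\OO_P(1)\otimes N^{-1}$ and sections $z=(z_0,\ldots,z_d)$ of $\OO_P(1)\otimes M^{-1}$.
Let $E$ be the total space of $\bigoplus_{i=1}^d\OO_P(a_i)$, with tautological sections $w_1,\ldots,w_d$.

Write $\C[z]_a$ for the forms of degree $a$. First choose general elements $q_i\in H^0(M^{a_i}(\Gamma_i))\otimes\C[z]_{a_i}$. Then choose a
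general $g\in H^0(M^c)\otimes\C[z]_c$ and general $t_0,\ldots,t_d\in\C^*$. Define $B\subset E$ by
\begin{align}
u_iw_i&=q_i(z)\qquad(1\leq i\leq d)\ ,\label{eq:mori}\\
t_0u_0x^c+\sum_{i=1}^dt_iw_i^{c/a_i}+g(z)&=0\ .\label{eq:main}
\end{align}
These are sections of line bundles with classes $a_ih+\Gamma_i$ and $ch$ respectively. Away from the $\Gamma_i$ one can eliminate the
$w_i$, so the general fibre of the projection $\varpi\colon B\to S$ is a hypersurface of degree $c$ in $\PP^{d+1}$.

We shall use the Lefschetz theorem of Goresky and MacPherson~\cite[Part~II, \S1.1]{GM} in the following form. Let $W$ be a smooth
connected variety of dimension $m$, and $\phi\colon W\to\PP^K$ a morphism, not necessarily proper. Suppose that, for each $k$, the points whose
fibre has dimension $k$ form a set of dimension at most $m-2k$. Then the pair $(W,\phi^{-1}(H))$ is $(m-1)$-connected for a general hyperplane $H$.

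\begin{lem}\label{l:top}
The equations~\eqref{eq:mori} and~\eqref{eq:main} cut out $B$ transversally. It is a simply connected smooth projective variety of dimension
$d+2$, and $b_k(B)=b_k(S\times\PP^d)$ for all $k\neq d+2$.
\end{lem}

\begin{proof}
At each point of $S$ at most one of $u_1,\ldots,u_d$ vanishes. So locally over $P$ all but at most one of the $w_i$ are determined
by~\eqref{eq:mori}, and the remaining one satisfies the monic equation~\eqref{eq:main}. Thus $B\to P$ is finite and $B$ is projective.

\emph{The locus $z=0$.} Here $x\neq0$ and $q_i=dq_i=g=dg=0$, since all these forms have degree at least $2$ in $z$. At a point of $B$ with
$z=0$ that lies over no $\Gamma_i$, all the $w_i$ vanish, and hence so does $u_0$. The differentials of the equations are the $u_i\,dw_i$ and
$t_0x^c\,du_0$, which are independent. At a point over $\Gamma_i$ we have $u_0\neq0$ and $w_j=0$ for $j\neq i$, so $w_i\neq0$ by~\eqref{eq:main}.
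The differentials of~\eqref{eq:mori} are $w_i\,du_i$ and the $u_j\,dw_j$ for $j\neq i$, while that of~\eqref{eq:main} involves $dw_i$. These are
again independent. We also see that $B\cap\{z=0\}$ is a curve. Denote its complement in $B$ by $B^\circ$.

\emph{The equations~\eqref{eq:mori} on the locus $z\neq0$.} Put $Y=S\times\PP^d$ and $\mathcal H=M\boxtimes\OO(1)$. The open set
$\{z\neq0\}\subset P$ is the total space of $\mathcal H\otimes N^{-1}$ over $Y$, with fibre coordinate $x$, and $\OO_P(1)$ restricts to the
pullback of $\mathcal H$. Let $R$ be defined by~\eqref{eq:mori} in the total space of $\bigoplus\mathcal H^{a_i}$ over $Y$. The same equations
define in $E\cap\{z\neq0\}$ the total space $W$ of a line bundle over $R$.

Let $D=\bigsqcup_i\Gamma_i\times\PP^d\subset Y$, and let $Z\subset D$ be given by $q_i=0$ on $\Gamma_i\times\PP^d$. By
Proposition~\ref{p:surface}(2) and Bertini's theorem, $Z$ is a smooth ample divisor in $D$, of dimension $d$. The map $R\to Y$ is an
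isomorphism over $Y\setminus D$. The scheme-theoretic preimage $D'$ of $D$ is the total space of a line bundle over $Z$, cut out transversally. Hence
$R$ is smooth and connected of dimension $d+2$, and it is transverse to $D$. The Thom isomorphisms identify the map
$$
H^k(Y,Y\setminus D)\longrightarrow H^k(R,R\setminus D')
$$
with the restriction $H^{k-2}(D)\to H^{k-2}(Z)$. By the classical Lefschetz theorem this is bijective for $k\leq d+1$ and injective for $k=d+2$.
The five lemma now gives
$$
H^k(Y)\cong H^k(R)\cong H^k(W)\qquad\text{for }k\leq d+1\ .
$$
The group $\pi_1(Y\setminus D)$ surjects onto $\pi_1(R)$. It is normally generated by the meridians of the components of $D$, because $Y$ is
simply connected. Each of these is conjugate to a meridian of a component of $D'$. So $R$ and $W$ are simply connected.

\emph{The equation~\eqref{eq:main}.} The sections $u_0x^c$, the $w_i^{c/a_i}$ and those of $H^0(Y,\mathcal H^c)$ have no common zero on $W$.
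They define a morphism $\phi\colon W\to\PP^K$, and $B^\circ$ is the preimage of a general hyperplane. In particular $B^\circ$ is cut out
transversally. As $\mathcal H$ is ample and globally generated, the value of $\phi$ determines the point of $Y$ and the $w_i$ up to finitely many
choices. The same is true of $x$ unless $u_0=0$. So all fibres of $\phi$ have dimension at most $1$, and those of dimension $1$ lie over
$\phi(\{u_0=0\})$. This set has dimension $d+1=\dim W-2$, since $\phi$ is independent of $x$ along $u_0=0$.

By the theorem quoted above, $(W,B^\circ)$ is $(d+2)$-connected. Hence $B^\circ$ is connected and simply connected, and
$H^k(B^\circ)\cong H^k(Y)$ for $k\leq d+1$. The complement of $B^\circ$ in the smooth variety $B$ has codimension $d+1$. Its removal changes
neither the fundamental group nor the cohomology in degrees $k\leq2d$. This gives the Betti numbers of $B$ in degrees $k\leq d+1$, and
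Poincar\'e duality gives those in degrees $k\geq d+3$.
\end{proof}

We suppress pullbacks from $S$ and $P$ in the notation, and put $\zeta=h-\mu\in H^2(B)$.

\begin{lem}\label{l:classes}
We have $\varpi_*\zeta^d=c$ and $\varpi_*\zeta^{d+1}=0$. For every $m\geq1$,
\begin{equation}\label{eq:sm}
s_m(B)\equiv s_m(S)+(d+2-c^m)\,\zeta^m+m\,\lambda_m\,\zeta^{m-1}\pmod{H^4(S)\cdot\Q[\zeta]}\ ,
\end{equation}
where
$$
\lambda_m=-(c^m-1)\,\mu-\sum_{i=1}^d(a_i^m-1)\,\frac{\Gamma_i}{a_i}\ .
$$
The classes $\lambda_1,\ldots,\lambda_{d+1}$ are linearly independent and span a negative definite subspace of $H^2(S)$.
\end{lem}

\begin{proof}
The map $B\to P$ is an embedding away from the $\Gamma_i$. Substitute $w_i=q_i/u_i$ in~\eqref{eq:main} and multiply by
$\prod_{i=1}^du_i^{c/a_i}$. The resulting section on $P$ does not vanish identically over any component of a $\Gamma_i$, because $q_i$ does not.
Its divisor is therefore the image of $B$, which thus has class $c(h+\sum\Gamma_i/a_i)$. On $P$ we have $(h-N)(h-M)^{d+1}=0$, so $h^{d+1}$ and
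$h^{d+2}$ push forward to $1$ and $N+(d+1)M$ on $S$. It follows that
$$
\varpi_*h^d=c\ ,\qquad \varpi_*h^{d+1}=c\Big(N+(d+1)M+\sum_i\frac{\Gamma_i}{a_i}\Big)=c(d+1)\mu\ .
$$
Expanding the powers of $\zeta=h-\mu$ gives the first assertion.

The Euler sequence of $P$ and the normal bundle sequence of $B\subset E$ yield
$$
s_m(B)=s_m(S)+(h-N)^m+(d+1)(h-M)^m+\sum_i\big((a_ih)^m-(a_ih+\Gamma_i)^m\big)-(ch)^m\ .
$$
Substitute $h=\zeta+\mu$. The coefficient of $\zeta^m$ is $d+2-c^m$. The coefficient of $m\zeta^{m-1}$, apart from $s_m(S)$, is
$$
(d+2)\mu-N-(d+1)M-\sum_ia_i^{m-1}\Gamma_i-c^m\mu\ .
$$
This equals $\lambda_m$, since $(d+1)\mu-N-(d+1)M=\sum\Gamma_i/a_i$.

Finally, suppose that $\sum_{m=1}^{d+1}r_m\lambda_m=0$. By Proposition~\ref{p:surface}(3), the polynomial $\sum r_m(t^m-1)$ vanishes at the
$d+2$ distinct points $1,a_1,\ldots,a_d,c$. Its degree is at most $d+1$, so all the $r_m$ are zero. Negative definiteness also follows from
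Proposition~\ref{p:surface}(3).
\end{proof}

The next result collects what we need about $B$. It includes the case $d=0$, which will start the argument. Let $\NS(S)\subset H^2(S)$ be the
rational span of the divisor classes.

\begin{prop}\label{p:B}
For each even $d\geq0$ there exist a morphism $B\to S$ of simply connected smooth projective varieties of dimensions $d+2$ and $2$, a
non-degenerate subspace $V\subset\NS(S)$ of signature $(1,r)$ with $r\geq4$, and a class $\lambda\in\NS(S)$ not orthogonal to $V$, such that:
\begin{enumerate}
\item Every isometry $\gamma$ of $H^2(S)$ that is the identity on $V^\perp$ extends to a graded ring automorphism $\tilde\gamma$ of $H^*(B)$ that
fixes the Pontryagin classes. The assignment $\gamma\mapsto\tilde\gamma$ is a group homomorphism, and the matrix entries of $\tilde\gamma$ are
affine functions of those of $\gamma$.
\item For all $L\in V$, the element $\int_BL\,\Phi(B)-(L\cdot\lambda)\beta_{d+1}$ of $\Omega$ is divisible by $\beta_1$. It is zero if $d=0$.
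\end{enumerate}
\end{prop}

\begin{proof}
For $d=0$, take $B=S$ to be $\PP^2$ blown up in four points, with $V=H^2(S)$ and $\lambda=c_1(S)$.

For $d\geq2$, take $B\to S$ as above. Let $V$ be the orthogonal complement of $\lambda_1,\ldots,\lambda_d$ in $\NS(S)$, and put
$\lambda=c(d+1)\lambda_{d+1}$. By Lemma~\ref{l:classes} and the Hodge index theorem, $V$ has the required signature. The class $\lambda$ is not
orthogonal to $V$, because it is not in the span of $\lambda_1,\ldots,\lambda_d$.

Consider $A=\bigoplus_{i=0}^dH^*(S)\,\zeta^i$. The class $\varpi_*\zeta^i$ is zero for $i<d$ and equals $c$ for $i=d$. So the Poincar\'e pairing of
$B$ is block triangular and non-degenerate on $A$. Hence $A$ injects into $H^*(B)$, and $H^*(B)=A\oplus A^\perp$. By Lemma~\ref{l:top}, $A^\perp$ is
concentrated in the middle degree $d+2$. In particular $\zeta^{d+1}\in A$, so $A$ is a subring. Elements of $A$ of positive degree annihilate
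$A^\perp$: such a product lies above the middle degree, hence in $A$, and it is orthogonal to $A$.

The ring $A$ is the quotient of $H^*(S)[\zeta]$ by the radical of the pairing $\int_B$. Let $\gamma$ act on $H^*(S)[\zeta]$, fixing $H^0(S)$,
$H^4(S)$ and $\zeta$. This is a ring automorphism. It preserves $\int_B$, because it fixes $\zeta^{d+2}$ and $H^4(S)\zeta^d$, while
$H^2(S)\zeta^{d+1}$ integrates to zero by Lemma~\ref{l:classes}. So it descends to $A$. Extending by the identity on $A^\perp$ gives the ring
automorphism $\tilde\gamma$.

For even $m\leq d$ the class $s_m(B)$ is fixed, by~\eqref{eq:sm} and since $\lambda_m\in V^\perp$. The class $s_{d+2}(B)$ has top degree and is fixed as
well. The Pontryagin classes are polynomials in these classes, which proves~(1).

For $L\in V$, formula~\eqref{eq:sm} gives
$$
L\,\Phi(B)=L\Big(1+\beta_1c_1(S)+\sum_mm\beta_m\lambda_m\zeta^{m-1}\Big)\exp\Big(\sum_m(d+2-c^m)\beta_m\zeta^m\Big)\ .
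$$
The term $1$ integrates to zero, as $\varpi_*\zeta^{d+1}=0$. The term with $c_1(S)$ is divisible by $\beta_1$. The terms with $\lambda_m$ vanish for
$m\leq d$ because $L\cdot\lambda_m=0$, and for $m\geq d+2$ for reasons of degree. The term with $m=d+1$ integrates to
$c(d+1)(L\cdot\lambda_{d+1})\beta_{d+1}$. This proves~(2).
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

The diffeomorphisms come from the following result of Sullivan~\cite[Theorem~12.5]{Sul}, which rests on the formality of K\"ahler
manifolds~\cite{DGMS}. See also Kreck and Triantafillou~\cite[Theorem~2.2]{KT}.

\begin{thm}[Sullivan]\label{t:Sul}
Fix a graded ring $H$ and an element $p\in H\otimes\Q$. There are only finitely many diffeomorphism types of simply connected compact K\"ahler manifolds
$X$ of complex dimension at least $3$ that admit an isomorphism $H^*(X;\Z)\cong H$ taking the total rational Pontryagin class to $p$.
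\end{thm}

Fix an even $d\geq0$, and take $B\to S$, $V$ and $\lambda$ from Proposition~\ref{p:B}. By Meyer's theorem~\cite[Chapter~IV]{Ser}, an indefinite rational
quadratic space of dimension at least $5$ has a non-zero isotropic vector. Being non-degenerate, $V$ is then spanned by isotropic vectors. So we can choose
$e,f,L_0\in V$ with
$$
f^2=e\cdot f=0\ ,\qquad e^2\neq0\ ,\qquad f\cdot\lambda\neq0\ ,\qquad f\cdot L_0\neq0\ .
$$
After scaling, $f$, $L_0$ and $e/2$ are classes of line bundles. The Eichler transformations
$$
\gamma_k(v)=v+k(v\cdot f)\,e-k(v\cdot e)\,f-\tfrac12k^2e^2\,(v\cdot f)\,f\ ,\qquad k\in\Z\ ,
$$
are isometries of $H^2(S)$, since $\gamma_k$ is the exponential of $k$ times the skew map $v\mapsto(v\cdot f)e-(v\cdot e)f$. They satisfy
$\gamma_k\gamma_{k'}=\gamma_{k+k'}$ and are the identity on $V^\perp$. Each $L_k=\gamma_k(L_0)\in V$ is the class of a holomorphic line bundle on $S$.
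The number $L_k^2$ does not depend on $k$, whereas $L_k\cdot\lambda$ is a polynomial in $k$ of degree exactly $2$.

Fix $l\geq1$, and consider the simply connected smooth projective varieties
$$
X_k=\PP\big(\OO^{\oplus l}\oplus(L_k\boxtimes\OO(1))\big)\longrightarrow B\times\PP^1\ ,
$$
of dimension $d+l+3\geq4$. Let $\eta\in H^2(\PP^1)$ be the class of a point.

\begin{prop}\label{p:diffeo}
Infinitely many of the $X_k$ are diffeomorphic to one another.
\end{prop}

\begin{proof}
The matrix entries of $\tilde\gamma_k$ are rational polynomials in $k$, and $\tilde\gamma_0$ is the identity. So there is a $k_0>0$ such that, for
$k\in k_0\Z$, both $\tilde\gamma_k$ and its inverse $\tilde\gamma_{-k}$ preserve the lattice $H^*(B;\Z)/\text{torsion}$. We consider only such $k$.

Apply~\eqref{eq:bundle} with $t=L_k+\eta$. It shows that $\tilde\gamma_k$, extended by $\eta\mapsto\eta$ and $\xi\mapsto\xi$, is a ring isomorphism
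$$
H^*(X_0;\Z)/\text{torsion}\longrightarrow H^*(X_k;\Z)/\text{torsion}\ .
$$
It also shows that this isomorphism respects the classes $s_m$ with $m$ even, and hence the rational Pontryagin classes.

The graded groups $H^*(X_k;\Z)$ are all isomorphic. We can therefore lift the above map to an isomorphism of graded groups
$H^*(X_0;\Z)\to H^*(X_k;\Z)$. Use it to transport the cup product of $X_k$ to $H^*(X_0;\Z)$. The result differs from the cup product of $X_0$ by a
bilinear map with values in the finite torsion subgroup, and there are only finitely many such maps. Thus infinitely many $X_k$ have the same integral
cohomology ring and rational Pontryagin classes. Theorem~\ref{t:Sul} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ideal}]
We have $\Phi(\PP^1)=1+2\beta_1\eta$ and $\Psi_l(L_k+\eta)=\Psi_l(L_k)+\eta\,\Psi_l'(L_k)$. Lemma~\ref{l:bundle} therefore gives
$$
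[X_k]=\int_B\Phi(B)\,\big(2\beta_1\Psi_l(L_k)+\Psi_l'(L_k)\big)\ .
$$
The class $L_k$ comes from the surface $S$, so $L_k^3=0$, and $L_k^2$ is independent of $k$. Only the term linear in $L_k$ varies. Its coefficient is
$2\beta_1\psi_{l,1}+2\psi_{l,2}=2\alpha_{l+2}$. Hence
\begin{equation}\label{eq:var}
[X_k]-[X_0]=2\,\alpha_{l+2}\int_B(L_k-L_0)\,\Phi(B)\ .
\end{equation}

Let $\varphi$ be a finite linear form on $\Omega_{d+l+3}$. If $d=0$, then~\eqref{eq:var} and Proposition~\ref{p:B}(2) give
\begin{equation}\label{eq:phi}
\varphi(X_k)-\varphi(X_0)=2\,\big((L_k-L_0)\cdot\lambda\big)\,\varphi(\beta_{d+1}\alpha_{l+2})\ .
\end{equation}
By Proposition~\ref{p:diffeo}, the left-hand side is bounded on an infinite set of integers $k$. Since $L_k\cdot\lambda$ is a non-constant polynomial,
$\varphi(\beta_{d+1}\alpha_{l+2})=0$. So $\beta_1\alpha_{l+2}\in\U$ for all $l\geq1$. This much recovers the ideal found in~\cite{ST}.

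Now let $d\geq2$. As $\U$ is an ideal, $\varphi$ vanishes on the multiples of $\beta_1\alpha_{l+2}$. By Proposition~\ref{p:B}(2), equation~\eqref{eq:phi}
therefore holds in this case too, and the same argument shows that $\beta_{d+1}\alpha_{l+2}\in\U$. The elements $\beta_{d+1}\alpha_{l+2}$, with $d\geq0$ even
and $l\geq1$, generate $\J\cdot\I$.
\end{proof}

By Section~\ref{s:cob}, Theorems~\ref{t:even} and~\ref{t:odd} are now proved.

\begin{proof}[Proof of Corollary~\ref{c:complex}]
Euler and Pontryagin numbers clearly have the stated property. Conversely, suppose that $\varphi$ has it in even dimension $n$. By
Theorem~\ref{t:even}, after subtracting Pontryagin numbers we may assume that $\varphi$ is a combination of the $\chi_p$. We view it as a linear form on the
space of polynomials $\chi_y(\Omega_n)$, which has dimension $n/2+1$.

LeBrun~\cite{LeB} found complex structures $Y_m$ on the product of a K3 surface and a $2$-sphere for which $c_1c_2$ is unbounded. For threefolds,
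$$
\chi_y=\frac{c_1c_2}{24}\,(1-y)(1+y)^2-\frac{c_3}{2}\,y(1-y)\ ,
$$
and $c_3(Y_m)$ is constant. Evaluating $\varphi$ on $Y_m\times(\PP^1)^{n-3-2i}\times(\PP^2)^i$ shows that it annihilates the $n/2-1$ linearly independent
polynomials
$$
(1+y)^2(1-y)^{n-2-2i}(1-y+y^2)^i\ ,\qquad 0\leq i\leq n/2-2\ .
$$
Their annihilator has dimension $2$. It is therefore spanned by the evaluations at $y=-1$ and $y=1$, that is, by the Euler number and the signature. The
signature is a combination of Pontryagin numbers.
\end{proof}

\begin{rem}
The differences~\eqref{eq:var} always lie in $\J\cdot\I$, so every $\tau_j$ is constant on our families. To show that the $\chi_p$ span the topologically
bounded combinations in odd dimensions, one would need families of a different kind, detecting the classes~\eqref{eq:rest}. In particular one would need
diffeomorphic projective $n$-folds with unbounded $s_n$-number. We do not know whether these exist for any odd $n\geq3$.
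\end{rem}

\end{document}
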